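\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
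\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dfpt}{dfpt}
\DeclareMathOperator{\lct}{lct}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uy}{\underline{y}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A Lech-type inequality for F-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of the F-pure threshold, $\dfpt(R)=\dim(R)-\fpt(\m)$, is a measure of singularities introduced by De Stefani, N\'u\~nez-Betancourt, and Smirnov. They expected that, like the multiplicity in Lech's conjecture, it cannot decrease along a flat local map. We prove this for all flat local maps of F-finite F-pure rings. Moreover, the defect grows by at least one unless the closed fiber is a complete intersection and the embedding codimension is unchanged. The inequality also holds for maps of finite flat dimension out of a Gorenstein ring. These results come from an inversion of adjunction theorem for ideals of finite projective dimension. We deduce the corresponding inequality for log canonical thresholds of log terminal singularities, and we answer negatively two further questions on the defect in flat families.
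\end{abstract}

\maketitle

\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Takagi and Watanabe \cite{TW} introduced F-pure thresholds as the prime characteristic counterpart of log canonical thresholds. They showed that the threshold $\fpt(R)\coloneqq\fpt(\m_R)$ of the maximal ideal of an F-finite F-pure local ring is at most $\dim(R)$, with equality exactly for regular rings. De Stefani, N\'u\~nez-Betancourt, and Smirnov \cite{DNS} observed that the difference
\[
\dfpt(R)\coloneqq\dim(R)-\fpt(R),
\]
the \emph{defect of the F-pure threshold}, is the quantity suited to comparing different points and different rings. Among other things, they proved that it is upper semi-continuous on $\Spec(R)$.

A basic test for a measure of singularities is that the source of a flat local map should be no more singular than the target. For the Hilbert--Samuel multiplicity this is Lech's conjecture \cite{Lech}. Ma proved it in dimension three in equal characteristic and for standard graded base rings \cite{Ma17,Ma23}, and a proof in general appears in the recent preprint \cite{OpenAI}. The analogous statement is known for the Hilbert--Kunz multiplicity \cite{Kunz} and the F-signature \cite{Yao}, and for the generalized Loewy length over a base with Cohen--Macaulay tangent cone \cite{KCP}. For a flat local map $(A,\m_A)\to(R,\m_R)$ of F-pure rings, the inequalities
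\begin{equation}\label{eq: expected}
\dfpt(A)\leq\dfpt(R)\leq\dfpt(A)+\dfpt(R/\m_AR)
\end{equation}
were proposed in \cite[Subsection~5.4]{DNS}. The first was established there for reduced closed fibers, and the second for Gorenstein F-pure closed fibers. In this paper we settle both. The first inequality always holds, and in a stronger form. We write $\ecodim(R)=\edim(R)-\dim(R)$ for the embedding codimension.

\begin{theoremx}[Corollary~\ref{cor: flat}]\label{MainFlat}
Let $(A,\m_A)\to(R,\m_R)$ be a flat local map of F-finite rings of characteristic $p>0$, and assume that $R$ is F-pure. Then
\begin{enumerate}
\item $\fpt(R)\leq\fpt(A)+\depth(R/\m_AR)$, and therefore $\dfpt(A)\leq\dfpt(R)$;
\item if $\ecodim(R)\neq\ecodim(A)$, or if $R/\m_AR$ is not a complete intersection, then $\fpt(R)\leq\fpt(A)+\depth(R/\m_AR)-1$, and therefore $\dfpt(A)+1\leq\dfpt(R)$.
\end{enumerate}
\end{theoremx}

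The rings need not be normal, Cohen--Macaulay, or $\QQ$-Gorenstein, and the residue field extension is arbitrary. Already for $A=\FF_p$, the second part says that a singular F-pure local ring satisfies $\fpt(R)\leq\depth(R)-1$. This contains both the gap theorem of Takagi and Watanabe \cite[Theorem~2.7]{TW} and the bound $\fpt(R)\leq\depth(R)$ of \cite[Lemma~2.20]{DNS}.

As in Lech's conjecture, the difficulty is that $\m_AR$ may be far from $\m_R$. Suppose that the closed fiber is Artinian. It is easy to see that $\fpt(\m_AR)\leq\fpt(\m_A)$, and this suffices if $\m_AR$ is a reduction of $\m_R$. In general the threshold of $\m_R$ is larger than that of $\m_AR$, and one has to show that ramification makes up for the difference. We measure ramification by a free resolution. For this reason our argument also applies to maps of finite flat dimension, along which many homological properties are known to descend \cite{AFHalperin}.

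\begin{theoremx}[Corollary~\ref{cor: ffd}]\label{MainFFD}
Let $A\to R$ be a local map of finite flat dimension between F-finite local rings of characteristic $p>0$. Assume that $A$ is Gorenstein and $R$ is F-pure. Then
\begin{enumerate}
\item $A$ is F-pure and $\dfpt(A)\leq\dfpt(R)$;
\item if $\ecodim(R)\neq\ecodim(A)$, then $\dfpt(A)+1\leq\dfpt(R)$;
\item if $R$ is strongly F-regular, then so is $A$.
\end{enumerate}
\end{theoremx}

When $R$ is the quotient of $A$ by a regular element, the first part is Fedder's theorem on deformation of F-purity \cite[Theorem~3.4]{Fedder}, in the quantitative form given in \cite[Proposition~5.3]{DNS}. Both of our theorems come from the following form of inversion of adjunction, which we prove over an arbitrary flat base.

\begin{theoremx}[Theorem~\ref{thm: adjunction}]\label{MainAdjunction}
Let $T$ be an F-finite Gorenstein local ring of characteristic $p>0$, and let $R=T/J$ have finite projective dimension $n$ over $T$. Let $\fa_i$ be the ideal generated by the entries of the $i$-th differential in the minimal free resolution of $R$. If $\fb\subseteq T$ is an ideal and $(R,(\fb R)^t)$ is F-pure, then $\big(T,\fb^t(\fa_1\cdots\fa_n)^s\big)$ is F-pure for every $0\leq s<1$.
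\end{theoremx}

This should be compared with Takagi's inversion of adjunction in arbitrary codimension \cite{Takagi}. There $T$ is regular and the endpoint $s=1$ is allowed, but only the first factor $\fa_1=J$ appears. The remaining factors are what make the inequality of Theorem~\ref{MainFlat} come out with no loss.

Reduction to prime characteristic gives the following statement. It was known when the fiber is reduced at $x$, without the last assertion \cite[Theorem~5.18]{DNS}.

\begin{theoremx}[Theorem~\ref{thm: char 0}]\label{MainZero}
Let $f\colon X\to Y$ be a flat morphism of $\QQ$-Gorenstein log terminal complex varieties of positive dimension. For every closed point $x\in X$ with image $y$, we have
\[
\dim(Y)-\lct(\m_y)\leq\dim(X)-\lct(\m_x).
\]
The two sides differ by at least $1$ if $\ecodim(\OO_{X,x})\neq\ecodim(\OO_{Y,y})$.
\end{theoremx}

Finally, the second inequality in \eqref{eq: expected} is false without the Gorenstein hypothesis, even when all rings involved are strongly F-regular. The same rings show that the defect is not upper semi-continuous in flat families. This answers the questions raised after \cite[Theorem~5.15]{DNS} and in \cite[Subsection~6.2]{DNS} (see Examples~\ref{ex: upper} and~\ref{ex: family}).

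\subsection{Overview of the paper}
Section~\ref{sect: prelim} collects what we need about splitting ideals, flat maps, and Cohen factorizations. Section~\ref{sect: resolutions} contains the main argument, which has two steps. Let $G_\bullet$ be the minimal free resolution of $R=T/J$, of length $n$, and let $G^{[q]}_\bullet$ be obtained by raising all matrix entries to the power $q=p^e$. First, the Artin--Rees lemma provides a comparison map $\alpha\colon G^{[q]}_\bullet\to G_\bullet$ whose last component has entries in $(\fa_1\cdots\fa_n)^{q-C}$, with $C$ independent of $q$. Second, if an element $g$ splits off from $F^e_*(R)$, then some entry of $g\alpha_n$ splits off from $F^e_*(T)$. We prove this by following one socle element in the lowest nonvanishing local cohomology module of the closed fiber.

Several ingredients have earlier sources. Passing to a Cohen factorization is a standard step in work on Lech's conjecture, see \cite{Ma17}. The use of the Artin--Rees lemma to lift maps along a resolution with control on their orders goes back to Eisenbud \cite{Eisenbud}, see also \cite{EH}. For regular $T$, the map $\alpha$ was related to the Frobenius action on local cohomology by Lyubeznik \cite{Lyubeznik} and by Singh and Walther \cite{SW}. Its last component was studied for Gorenstein quotients by Vraciu \cite{Vraciu} and in \cite[Proposition~5.7]{DNS}.

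In Section~\ref{sect: main} we deduce Theorems~\ref{MainFlat}, \ref{MainFFD}, and~\ref{MainZero}. Section~\ref{sect: last} contains the examples and some questions.

\section{Splitting ideals and flat maps}\label{sect: prelim}

All rings are commutative and Noetherian. Except in Subsection~\ref{ssect: zero}, they have prime characteristic $p$ and are F-finite. The letter $q$ always denotes $p^e$ with $e>0$. For a local ring $R$ we write $\m_R$ for its maximal ideal and $E_R$ for the injective hull of its residue field. Given an $R$-module $M$, we let $F^e_*(M)$ and $\cF^e_R(M)$ be its restriction and its extension of scalars along the $e$-th iterate of Frobenius. The image of $v\in M$ in $\cF^e_R(M)$ is denoted by $v^{[q]}$. For a free module with a fixed basis, $v^{[q]}$ is obtained by raising the coordinates of $v$ to the power $q$.

\subsection{Preliminaries on F-pure thresholds}

\begin{definition}[\cite{AE,Yao}]
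The $e$-th \emph{splitting ideal} of a local ring $R$ is
\[
I_e(R)\coloneqq\{g\in R\mid\phi(F^e_*(g))\in\m_R\text{ for all }\phi\in\Hom_R(F^e_*(R),R)\}.
\]
\end{definition}

\begin{remark}\label{rem: standard}
We use the following standard facts, see \cite{AE,Yao}.
\begin{enumerate}
\item $I_e(R)$ is an ideal containing $\m_R^{[q]}$. It is proper for some, equivalently for all, $e$ if and only if $R$ is F-pure. The ring $R$ is strongly F-regular if and only if $\bigcap_eI_e(R)=0$.
\item If $u$ generates the socle of $E_R$, then $I_e(R)$ is the annihilator of $u^{[q]}\in\cF^e_R(E_R)$.
\item $I_e(\widehat R)=I_e(R)\widehat R$.
\end{enumerate}
\end{remark}

\begin{definition}[\cite{TW,DNS}]
Let $R$ be a local ring, $\fa,\fb\subseteq R$ be ideals, and $s,t\geq0$. We say that $(R,\fa^s\fb^t)$ is \emph{F-pure} if
\[
\fa^{\lfloor s(q-1)\rfloor}\fb^{\lfloor t(q-1)\rfloor}\not\subseteq I_e(R)\quad\text{for all }e\gg0,
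\]
and similarly for a single ideal. If $R$ is F-pure, we set $\fpt(R)=\sup\{t\mid(R,\m_R^t)\text{ is F-pure}\}$ and $\dfpt(R)=\dim(R)-\fpt(R)$. For a field both numbers are $0$.
\end{definition}

For an F-pure local ring $R$, let $b_R(q)=\max\{t\mid\m_R^t\not\subseteq I_e(R)\}$. By \cite[Proposition~2.12]{DNS},
\begin{equation}\label{eq: limit}
\fpt(R)=\lim_{e\to\infty}\frac{b_R(q)}{q}.
\end{equation}
In particular, $\fpt(R)=\fpt(\widehat R)$.

\subsection{Flat maps with regular or Gorenstein closed fiber}
The three lemmas of this subsection are known in various forms, see for instance \cite{AE,Yao} and \cite[Proposition~4.26]{DNS}. We prove the versions that we need.

\begin{lemma}\label{lem: descent}
Let $A\to R$ be a flat local map and $\phi\in\Hom_R(F^e_*(R),R)$. Then $\phi(F^e_*(I_e(A)R))\subseteq\m_AR$. In particular $I_e(A)R\subseteq I_e(R)$, and $A$ is F-pure if $R$ is.
\end{lemma}
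\begin{proof}
Fix $r\in R$. The map $F^e_*(A)\to R$ sending $F^e_*(a)$ to $\phi(F^e_*(ar))$ is $A$-linear. Since $F^e_*(A)$ is finitely presented and $R$ is flat, we have
\[
\Hom_A(F^e_*(A),R)\cong\Hom_A(F^e_*(A),A)\otimes_AR.
\]
Hence our map has the form $\sum_ir_i\psi_i$ with $r_i\in R$ and $\psi_i\in\Hom_A(F^e_*(A),A)$. Each $\psi_i$ sends $F^e_*(I_e(A))$ into $\m_A$.
\end{proof}

\begin{lemma}\label{lem: regular fiber}
Let $A\to T$ be a flat local map whose closed fiber is regular of dimension $c$. Then
\[
\m_T^{N+c(q-1)}\,(I_e(A):_A\m_A^N)\subseteq I_e(T)\quad\text{for all }N\geq0.
\]
In particular, if $T$ is F-pure, then $\fpt(T)\leq\fpt(A)+c$.
\end{lemma}
\begin{proof}
Write $\m_T=\m_AT+(y_1,\ldots,y_c)$. By the pigeonhole principle,
\[
\m_T^{N+c(q-1)}\subseteq\m_A^NT+(y_1^q,\ldots,y_c^q).
\]
The containment now follows from Lemma~\ref{lem: descent} and from $\m_T^{[q]}\subseteq I_e(T)$. Taking $N=b_A(q)+1$ gives $b_T(q)\leq b_A(q)+c(q-1)$, and we conclude by \eqref{eq: limit}.
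\end{proof}

Let $B\to T$ be a flat local map whose closed fiber is Gorenstein of dimension $c$, and let $\uy=y_1,\ldots,y_c\in\m_T$ lift a system of parameters of the closed fiber. By \cite[Corollary to Theorem~22.5]{Matsumura}, the sequence $\uy$ is regular on $T/\q T$ for every proper ideal $\q\subseteq B$, and the rings $T/(y_1^t,\ldots,y_c^t)$ are flat over $B$. Therefore
\begin{equation}\label{eq: concentrated}
H^i_{\uy}(T/\q T)=0\quad\text{for }i\neq c.
\end{equation}
Moreover, $H\coloneqq H^c_{\uy}(T)$ is flat over $B$, and $H/\q H=H^c_{\uy}(T/\q T)$. Since $\m_B^{[q]}\subseteq I_e(B)$, the $q$-th power map $T/\m_BT\to T/I_e(B)T$ is well defined, and it induces
\[
F^e\colon H^c_{\uy}(T/\m_BT)\longrightarrow H^c_{\uy}(T/I_e(B)T).
\]

\begin{lemma}\label{lem: Gorenstein fiber}
In this situation, let $\eta$ generate the socle of $H^c_{\uy}(T/\m_BT)$. Then $I_e(T)=\Ann_T(F^e(\eta))$.
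\end{lemma}
\begin{proof}
We first recall why $W\coloneqq E_B\otimes_BH$ is isomorphic to $E_T$, see \cite[Lemma~7.10]{HH94}. Since $T$ and $H$ are flat over $B$, we have
\[
\Ext^i_T(T/\m_BT,W)\cong\Ext^i_B(B/\m_B,E_B)\otimes_BH.
\]
This module vanishes for $i>0$. For $i=0$ it is $H/\m_BH$, which is the injective hull of the residue field over the Gorenstein ring $T/\m_BT$. It follows that $W$ has a one-dimensional socle and that $\Ext^1_T(T/\m_T,W)=0$. As $W$ is $\m_T$-power torsion, $W\cong E_T$. Its socle is generated by $u\otimes\widetilde\eta$, where $u$ generates the socle of $E_B$ and $\widetilde\eta\in H$ lifts $\eta$.

The Frobenius action on $H$, which we also denote by $F^e$, identifies $\cF^e_T(H)$ with $H$. Hence $\cF^e_T(W)\cong\cF^e_B(E_B)\otimes_BH$, and under this isomorphism $(u\otimes\widetilde\eta)^{[q]}$ corresponds to $u^{[q]}\otimes F^e(\widetilde\eta)$. By Remark~\ref{rem: standard}(2) we have $Bu^{[q]}\cong B/I_e(B)$. Since $H$ is flat over $B$, we obtain an injection
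\[
H/I_e(B)H\longrightarrow\cF^e_B(E_B)\otimes_BH
\]
that sends $F^e(\eta)$ to $u^{[q]}\otimes F^e(\widetilde\eta)$. These two elements therefore have the same annihilator, which is $I_e(T)$ by Remark~\ref{rem: standard}(2).
\end{proof}

\subsection{Cohen factorizations}

\begin{theorem}[{\cite[Theorem~1.1]{AFH}}]\label{thm: Cohen}
Every local map $A\to R$ with $R$ complete factors as $A\to T\to R$, where $T$ is a complete local ring, $A\to T$ is a flat local map with regular closed fiber, and $T\to R$ is surjective.
\end{theorem}

Such a factorization is called a \emph{Cohen factorization}.

\begin{remark}\label{rem: Cohen}
The ring $T$ is F-finite, because it is complete and has the same residue field as $R$. If $c=\dim(T/\m_AT)$, then the dimension, the depth, and the embedding dimension of $T$ each exceed those of $A$ by $c$. If $R$ has finite flat dimension over $A$, then $\pd_T(R)<\infty$. Indeed, $\Tor_i^T(R,T/\m_AT)\cong\Tor_i^A(R,A/\m_A)$ vanishes for $i\gg0$, and $T/\m_T$ has a finite free resolution over $T/\m_AT$.
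\end{remark}

The following setup allows us to treat Theorems~\ref{MainFlat} and~\ref{MainFFD} at once.

\begin{setup}\label{setup}
Let $B\to T$ be a flat local map with Gorenstein closed fiber. Let $J\subseteq\m_T$ be an ideal such that $R=T/J$ is flat over $B$ and $\pd_T(R)<\infty$.
\end{setup}

A Cohen factorization of a flat map $A\to R$ gives an instance of Setup~\ref{setup} with $B=A$. A quotient of finite projective dimension of a Gorenstein local ring $T$ gives one with $B=\FF_p$.

\begin{lemma}\label{lem: minimal}
In Setup~\ref{setup}, there are elements $f_1,\ldots,f_a\in J$, with $a\geq0$, which have the following properties.
\begin{enumerate}
\item They are part of a minimal generating set of $\m_T$, and they form a regular sequence on $T$ and on $T/\m_BT$.
\item The ring $T'=T/(f_1,\ldots,f_a)$ is flat over $B$ with Gorenstein closed fiber.
\item $\pd_{T'}(R)<\infty$ and $JT'\subseteq\m_{T'}^2$.
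\end{enumerate}
\end{lemma}
\begin{proof}
If $J\subseteq\m_T^2$ we take $a=0$. Assume otherwise, and set $\overline T=T/\m_BT$. Since $R$ is flat over $B$, the ideal $J\overline T$ is isomorphic to $J/\m_BJ$, so it is nonzero. For the same reason it has a finite free resolution over $\overline T$. Hence it contains a regular element of $\overline T$ \cite[Corollary~1.4.7]{BH}. By prime avoidance, there is $f_1\in J\smallsetminus\m_T^2$ which is regular on $\overline T$.

Then $f_1$ is regular on $T$, and $T/(f_1)$ is flat over $B$ with Gorenstein closed fiber. Since $f_1\notin\m_T^2$, a theorem of Nagata shows that $R$ has finite projective dimension over $T/(f_1)$ \cite[Theorem~2.2.3]{Avramov}. We conclude by induction on $\edim(T)$.
\end{proof}

\section{Frobenius splittings along free resolutions}\label{sect: resolutions}

\subsection{Comparison maps of high order}

\begin{notation}\label{not: resolution}
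Let $T$ be a local ring, and let $R=T/J$ be a nonzero quotient of finite projective dimension $n$. We fix a minimal free resolution
\[
G_\bullet\colon\quad0\to G_n\xrightarrow{\partial_n}\cdots\xrightarrow{\partial_2}G_1\xrightarrow{\partial_1}G_0=T
\]
of $R$, together with a basis of each $G_i$. We let $\fa_i\subseteq\m_T$ be the ideal generated by the entries of $\partial_i$, so that $\fa_1=J$. We set $\fc_i=\fa_1\cdots\fa_i$, with $\fc_0=T$, and $\fc=\fc_n$. We write $G^{[q]}_\bullet=\cF^e_T(G_\bullet)$. This complex has the same free modules as $G_\bullet$, and its differentials $\partial_i^{[q]}$ are obtained by raising the entries of $\partial_i$ to the power $q$. A \emph{comparison map} is a map of complexes $\alpha\colon G^{[q]}_\bullet\to G_\bullet$ such that $\alpha_0$ is the identity of $T$.
\end{notation}

Comparison maps exist for every $q$, since $G_\bullet$ is acyclic and $J^{[q]}\subseteq J$. If $J=(f_1,\ldots,f_n)$ is generated by a regular sequence, then $\fc=J^n$ and one may take $\alpha_n=(f_1\cdots f_n)^{q-1}$. The next proposition says that, up to a bounded error, the last component can always be chosen equally deep.

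\begin{proposition}\label{prop: deep}
With Notation~\ref{not: resolution}, there is an integer $C\geq0$ with the following property. For every $q\geq C$ there is a comparison map $\alpha\colon G^{[q]}_\bullet\to G_\bullet$ such that all entries of $\alpha_n$ lie in $\fc^{q-C}$.
\end{proposition}
\begin{proof}
By the Artin--Rees lemma, for $1\leq i\leq n$ there is an integer $k_i\geq0$ such that
\begin{equation}\label{eq: AR}
\fc_i^NG_{i-1}\cap\partial_i(G_i)\subseteq\fc_i^{N-k_i}\,\partial_i(G_i)\quad\text{for all }N\geq k_i.
\end{equation}
Set $C_i=k_1+\cdots+k_i$, with $C_0=0$, and $C=C_n$. These integers do not depend on $q$. For $q\geq C$ we construct maps $\alpha_i$ with entries in $\fc_i^{q-C_i}$ by induction on $i$, starting from the identity $\alpha_0$.

Suppose that $\alpha_0,\ldots,\alpha_{i-1}$ have been constructed and commute with the differentials. Then the image of $\alpha_{i-1}\partial_i^{[q]}$ is contained in $\partial_i(G_i)$. For $i=1$ this is the inclusion $J^{[q]}\subseteq J$. For $i>1$ it follows from the exactness of $G_\bullet$, because
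\[
\partial_{i-1}\alpha_{i-1}\partial_i^{[q]}=\alpha_{i-2}\,\partial_{i-1}^{[q]}\partial_i^{[q]}=0.
\]
On the other hand, the entries of $\alpha_{i-1}\partial_i^{[q]}$ lie in $\fc_{i-1}^{q-C_{i-1}}\fa_i^q\subseteq\fc_i^{q-C_{i-1}}$. By \eqref{eq: AR}, its image is contained in $\partial_i(\fc_i^{q-C_i}G_i)$. Choosing a preimage in $\fc_i^{q-C_i}G_i$ for each basis vector defines $\alpha_i$ with $\partial_i\alpha_i=\alpha_{i-1}\partial_i^{[q]}$.
\end{proof}

\subsection{Lifting splittings}

\begin{lemma}\label{lem: shift}
Let $\uy=y_1,\ldots,y_c$ be elements of a ring $T$. Let $0\to L_n\to\cdots\to L_0\to M\to0$ be an exact sequence of $T$-modules such that $H^i_{\uy}(L_j)=0$ for all $j$ and all $i\neq c$. Then, setting $L_{-1}=0$, there is an isomorphism
\[
H^{c-n}_{\uy}(M)\cong\ker\big(H^c_{\uy}(L_n)\to H^c_{\uy}(L_{n-1})\big),
\]
which is natural with respect to maps between such exact sequences.
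\end{lemma}
\begin{proof}
Tensor $L_\bullet$ with the \v Cech complex on $\uy$. Since the \v Cech complex consists of flat modules, the total complex has cohomology $H^i_{\uy}(M)$ in degree $i$. Taking \v Cech cohomology first leaves the single row $H^c_{\uy}(L_\bullet)$. Thus $H^{c-j}_{\uy}(M)\cong H_j(H^c_{\uy}(L_\bullet))$ for all $j$, naturally in $L_\bullet$. We take $j=n$.
\end{proof}

We now come to the key step. In it, the closed fiber of $B\to R$ is arbitrary, and it may well be nonreduced.

\begin{theorem}\label{thm: lifting}
In Setup~\ref{setup} and with Notation~\ref{not: resolution}, let $\alpha\colon G^{[q]}_\bullet\to G_\bullet$ be a comparison map. If the image of $g\in T$ in $R$ does not belong to $I_e(R)$, then some entry of the matrix $g\alpha_n$ does not belong to $I_e(T)$.
\end{theorem}
\begin{proof}
Set $\q=I_e(B)$. It contains $\m_B^{[q]}$, and it is a proper ideal by Lemma~\ref{lem: descent}. Consider the map
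\[
\theta\colon R/\m_BR\longrightarrow F^e_*(R/\q R),\qquad r\longmapsto F^e_*(gr^q).
\]
By assumption there is $\phi\in\Hom_R(F^e_*(R),R)$ such that $\phi(F^e_*(g))=1$. By Lemma~\ref{lem: descent}, $\phi$ induces a map $F^e_*(R/\q R)\to R/\m_BR$, and this map is a left inverse of $\theta$. Hence $\theta$ is injective on all local cohomology modules.

We next lift $\theta$ to resolutions. Since $R$ and $T$ are flat over $B$, the complex $G_\bullet/\m_BG_\bullet$ resolves $R/\m_BR$, and $G_\bullet/\q G_\bullet$ resolves $R/\q R$. So $F^e_*(G_\bullet/\q G_\bullet)$ resolves $F^e_*(R/\q R)$. Define $T$-linear maps
\[
\theta_i\colon G_i/\m_BG_i\longrightarrow F^e_*(G_i/\q G_i),\qquad v\longmapsto F^e_*\big(g\,\alpha_i(v^{[q]})\big).
\]
They are well defined because $\m_B^{[q]}\subseteq\q$. They commute with the differentials because
\[
\alpha_{i-1}\big((\partial_iv)^{[q]}\big)=\alpha_{i-1}\partial_i^{[q]}(v^{[q]})=\partial_i\alpha_i(v^{[q]}).
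\]
Since $\alpha_0$ is the identity, $\theta_\bullet$ lifts $\theta$.

Let $\uy=y_1,\ldots,y_c$ and $\eta$ be as in Lemma~\ref{lem: Gorenstein fiber}. Local cohomology commutes with $F^e_*$, so by \eqref{eq: concentrated} both resolutions satisfy the hypothesis of Lemma~\ref{lem: shift}. Since $H^{c-n}_{\uy}(\theta)$ is injective, that lemma shows that
\[
H^c_{\uy}(\theta_n)\colon G_n\otimes_TH^c_{\uy}(T/\m_BT)\longrightarrow F^e_*\big(G_n\otimes_TH^c_{\uy}(T/\q T)\big)
\]
is injective on the kernel of $\partial_n\otimes1$.

Let $v$ be a basis vector of $G_n$. The element $v\otimes\eta$ is nonzero. It lies in the kernel of $\partial_n\otimes1$, because $G_\bullet$ is minimal and $\m_T\eta=0$. Hence its image
\[
F^e_*\big(g\,\alpha_n(v)\otimes F^e(\eta)\big)
\]
is nonzero. In other words, some coordinate of $g\,\alpha_n(v)$ does not annihilate $F^e(\eta)$. By Lemma~\ref{lem: Gorenstein fiber}, this coordinate does not belong to $I_e(T)$.
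\end{proof}

\subsection{Inversion of adjunction}
For a nonzero ideal $\fa$ of a local ring $T$, we let $\ord(\fa)=\max\{t\mid\fa\subseteq\m_T^t\}$. Theorem~\ref{MainAdjunction} is the case $B=\FF_p$ of part (2) below.

\begin{theorem}\label{thm: adjunction}
In Setup~\ref{setup} and with Notation~\ref{not: resolution}, the following hold.
\begin{enumerate}
\item There is an integer $C\geq0$ such that $(I_e(T):_T\fc^{q-C})R\subseteq I_e(R)$ for all $q\geq C$.
\item If $\fb\subseteq T$ is an ideal and $(R,(\fb R)^t)$ is F-pure, then $(T,\fb^t\fc^s)$ is F-pure for every $0\leq s<1$.
\item If $R$ is F-pure, then so is $T$, and
\[
\fpt(R)\leq\fpt(T)-\sum_{i=1}^n\ord(\fa_i)\leq\fpt(T)-n.
\]
\item If $R$ is strongly F-regular, then so is $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem~\ref{thm: lifting}, applied to the comparison maps of Proposition~\ref{prop: deep}. Part (2) follows from (1), since $\lfloor s(q-1)\rfloor\leq q-C$ for $e\gg0$.

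For (3), let $q\geq C$ and choose $g\in\m_T^{b_R(q)}$ whose image is not in $I_e(R)$. By (1) we have $g\,\fc^{q-C}\not\subseteq I_e(T)$. Thus $T$ is F-pure, and
\[
b_T(q)\geq b_R(q)+(q-C)\sum_{i=1}^n\ord(\fa_i).
\]
We divide by $q$ and use \eqref{eq: limit}. The last inequality in (3) holds because $G_\bullet$ is minimal.

For (4), note that $J$ is prime. The ring $T_J$ is regular, because its residue field has finite projective dimension. Since the regular locus of an F-finite ring is open, there is $g\in T\smallsetminus J$ such that $T_g$ is regular. The image of $g$ is not in $I_e(R)$ for some $e$, so $g\notin I_e(T)$ by Theorem~\ref{thm: lifting}. In particular $T$ is reduced and $g$ is a nonzerodivisor. Now we apply the criterion of Hochster and Huneke \cite[Theorem~3.3]{HH89}: if $T_g$ is strongly F-regular and $F^e_*(g)$ generates a free summand of $F^e_*(T)$, then $T$ is strongly F-regular.
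\end{proof}

When $T$ is regular, the theorem says that the defect limits how far the resolution of an F-pure ring can be from having a linear entry in every differential.

\begin{corollary}
Let $T$ be a regular local ring and let $R=T/J$ be F-pure. Then
\[
\sum_{i=1}^n\big(\ord(\fa_i)-1\big)\leq\depth(R)-\fpt(R)\leq\dfpt(R).
\]
\end{corollary}
\begin{proof}
We have $\fpt(T)=\dim(T)=\depth(R)+n$ by the Auslander--Buchsbaum formula. The claim is then Theorem~\ref{thm: adjunction}(3) with $B=\FF_p$.
\end{proof}

\section{The defect along local maps}\label{sect: main}

\subsection{Flat maps and maps of finite flat dimension}
The natural form of our result has the depth in place of the dimension.

\begin{theorem}\label{thm: main}
Let $A\to R$ be a local map of local rings, with $R$ F-pure. Assume that the map is flat, or that it has finite flat dimension and $A$ is Gorenstein. Then $A$ is F-pure, and
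\[
\depth(A)-\fpt(A)\leq\depth(R)-\fpt(R).
\]
If the two sides differ by less than $1$, then $\ecodim(R)=\ecodim(A)$, and in the flat case $R/\m_AR$ is a complete intersection.
\end{theorem}
\begin{proof}
Neither the hypotheses nor the conclusions change if we complete $R$, so we assume that $R$ is complete. Let $A\to T\to R=T/J$ be a Cohen factorization, and set $c=\dim(T/\m_AT)$. In the flat case we let $B=A$. In the other case $T$ is Gorenstein, and we let $B=\FF_p$. By Remark~\ref{rem: Cohen}, in both cases we are in Setup~\ref{setup}.

Let $T'=T/(f_1,\ldots,f_a)$ be as in Lemma~\ref{lem: minimal}, and let $n=\pd_{T'}(R)$. Set $\varepsilon=1$ if $n>0$, and $\varepsilon=0$ if $n=0$. We compare thresholds along each of the maps
\[
A\longrightarrow T\longrightarrow T'\longrightarrow R.
\]
First, the maps $B\to T'\to R$ satisfy Setup~\ref{setup}. If $n>0$, then the ideal of entries of the first differential is $JT'\subseteq\m_{T'}^2$. Hence Theorem~\ref{thm: adjunction}(3) shows that $T'$ is F-pure and
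\[
\fpt(R)\leq\fpt(T')-n-\varepsilon.
\]
Second, the maps $B\to T\to T'$ satisfy Setup~\ref{setup}, with $\pd_T(T')=a$. By the same theorem, $T$ is F-pure and
\[
\fpt(T')\leq\fpt(T)-a.
\]
Third, by Lemmas~\ref{lem: descent} and~\ref{lem: regular fiber}, $A$ is F-pure and $\fpt(T)\leq\fpt(A)+c$. Altogether,
\begin{equation}\label{eq: chain}
\fpt(R)\leq\fpt(A)+c-a-n-\varepsilon.
\end{equation}
The Auslander--Buchsbaum formula gives $\depth(R)=\depth(T')-n=\depth(A)+c-a-n$. Subtracting, we obtain
\[
\depth(R)-\fpt(R)\geq\depth(A)-\fpt(A)+\varepsilon.
\]

This proves the inequality. If its two sides differ by less than $1$, then $n=0$, that is, $R=T'$. Since $f_1,\ldots,f_a$ is a regular sequence and is part of a minimal generating set of $\m_T$, we get $\ecodim(R)=\ecodim(T)=\ecodim(A)$. In the flat case, $R/\m_AR$ is the quotient of the regular ring $T/\m_AT$ by the regular sequence $f_1,\ldots,f_a$.
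\end{proof}

\begin{corollary}\label{cor: flat}
Let $A\to R$ be a flat local map with $R$ F-pure. Set $\varepsilon=1$ if $\ecodim(R)\neq\ecodim(A)$ or $R/\m_AR$ is not a complete intersection, and $\varepsilon=0$ otherwise. Then
\[
\fpt(R)\leq\fpt(A)+\depth(R/\m_AR)-\varepsilon,
\]
or equivalently,
\[
\dfpt(R)\geq\dfpt(A)+\big(\dim(R/\m_AR)-\depth(R/\m_AR)\big)+\varepsilon.
\]
\end{corollary}
\begin{proof}
Dimension and depth are additive along flat local maps \cite[Theorems~15.1 and~23.3]{Matsumura}, so this is a restatement of Theorem~\ref{thm: main}.
\end{proof}

\begin{corollary}\label{cor: ffd}
Let $A\to R$ be a local map of finite flat dimension, with $A$ Gorenstein and $R$ F-pure. Then $A$ is F-pure and $\dfpt(A)\leq\dfpt(R)$. If $\ecodim(R)\neq\ecodim(A)$, then $\dfpt(A)+1\leq\dfpt(R)$. If $R$ is strongly F-regular, then so is $A$.
\end{corollary}
\begin{proof}
The inequalities follow from Theorem~\ref{thm: main}, since $\depth(A)=\dim(A)$ and $\depth(R)\leq\dim(R)$. Suppose that $R$ is strongly F-regular, so that $\widehat R$ is as well. In a Cohen factorization $A\to T\to\widehat R$, the ring $T$ is strongly F-regular by Theorem~\ref{thm: adjunction}(4), applied with $B=\FF_p$. By Lemma~\ref{lem: descent}, the ideal $\bigcap_eI_e(A)$ maps into $\bigcap_eI_e(T)=0$. Since $A\to T$ is injective, $A$ is strongly F-regular.
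\end{proof}

\begin{remark}
The invariant $\edim(R)-\fpt(R)$ is also studied in \cite{DNS}, and it is monotone under the hypotheses of Theorem~\ref{thm: main} as well. Indeed, in the proof we have $\edim(R)=\edim(T')=\edim(A)+c-a$. So \eqref{eq: chain} gives
\[
\edim(R)-\fpt(R)\geq\edim(A)-\fpt(A)+n+\varepsilon.
\]
\end{remark}

\subsection{Schemes and pairs}
For a Noetherian F-finite F-pure scheme $X$, the global defect is $\dfpt(X)=\max\{\dfpt(\OO_{X,x})\mid x\in X\}$ \cite[Definition~4.16]{DNS}. Applying Corollary~\ref{cor: flat} to stalks shows that it descends along arbitrary flat covers.

\begin{corollary}
Let $X\to Y$ be a faithfully flat morphism of Noetherian F-finite schemes, with $X$ F-pure. Then $Y$ is F-pure and $\dfpt(Y)\leq\dfpt(X)$.
\end{corollary}

The inequality for flat maps also holds at the level of splitting ideals, where it allows an arbitrary ideal of the base as a boundary.

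\begin{proposition}
Let $A\to R$ be a flat local map, and set $\delta=\depth(R/\m_AR)$. There is an integer $C'$ such that
\[
\m_R^{N+\delta q+C'}\,(I_e(A):_A\m_A^N)\subseteq I_e(R)
\]
for all $N\geq0$ and all large $q$, independently of $N$. Consequently, if $\fa\subseteq A$ is an ideal and $(R,(\fa R)^s\m_R^{t+\delta})$ is F-pure, then $(A,\fa^s\m_A^{t'})$ is F-pure for every $0\leq t'<t$.
\end{proposition}
\begin{proof}
We may assume that $R$ is complete. Take a Cohen factorization $A\to T\to R$, and set $c=\dim(T/\m_AT)$. Then $n=\pd_T(R)$ equals $c-\delta$ by the Auslander--Buchsbaum formula. Let $C$ be as in Theorem~\ref{thm: adjunction}(1), and set $C'=nC$. Since $\fc\subseteq\m_T^n$, for $q\geq C$ we have
\[
\fc^{q-C}\m_T^{N+\delta q+C'}\subseteq\m_T^{N+cq}.
\]
The containment now follows from Lemma~\ref{lem: regular fiber} and Theorem~\ref{thm: adjunction}(1). For the last assertion, take $N=\lfloor t'(q-1)\rfloor$ and note that $N+\delta q+C'\leq\lfloor(t+\delta)(q-1)\rfloor$ for $e\gg0$.
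\end{proof}

\subsection{Log canonical thresholds}\label{ssect: zero}
Let $X$ be a $\QQ$-Gorenstein log terminal complex variety of positive dimension, and let $x\in X$ be a closed point. Choose a model of $(X,x)$ over a finitely generated $\ZZ$-subalgebra $D\subseteq\CC$. For a maximal ideal $\mu$ of $D$, let $\OO_{X_\mu,x_\mu}$ be the local ring of the reduction. We use the following consequence of the correspondence between multiplier ideals and test ideals \cite[Theorem~6.8]{HY}, see also \cite[Section~3]{TW}. After enlarging $D$, for every $\gamma>0$ there is a dense open subset of $\Spec(D)$ such that, for all maximal ideals $\mu$ in it, the ring $\OO_{X_\mu,x_\mu}$ is strongly F-regular and
\begin{equation}\label{eq: approximation}
\big|\fpt(\OO_{X_\mu,x_\mu})-\lct(\m_x)\big|<\gamma.
\end{equation}

\begin{theorem}\label{thm: char 0}
Let $f\colon X\to Y$ be a flat morphism of $\QQ$-Gorenstein log terminal complex varieties of positive dimension. Let $x\in X$ be a closed point and $y=f(x)$. Set $\varepsilon=1$ if $\ecodim(\OO_{X,x})\neq\ecodim(\OO_{Y,y})$, and $\varepsilon=0$ otherwise. Then
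\[
\dim(Y)-\lct(\m_y)+\varepsilon\leq\dim(X)-\lct(\m_x).
\]
\end{theorem}
\begin{proof}
We may assume that $X$ and $Y$ are affine. For $D$ large enough, the morphism $f$ and the points $x$ and $y$ have compatible models over $D$, and the model of $f$ is flat \cite[Th\'eor\`eme~11.2.6]{EGA}. Then every reduction $\OO_{Y_\mu,y_\mu}\to\OO_{X_\mu,x_\mu}$ is a flat local map of F-finite rings. By generic freeness, for $\mu$ in a dense open subset of $\Spec(D)$ these rings have the same dimensions and embedding dimensions as $\OO_{Y,y}$ and $\OO_{X,x}$.

Fix $\gamma>0$, and choose such a maximal ideal $\mu$ for which \eqref{eq: approximation} holds at both $x$ and $y$. Corollary~\ref{cor: flat} gives
\[
\dim(Y)-\lct(\m_y)+\varepsilon\leq\dim(X)-\lct(\m_x)+2\gamma.
\]
Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\section{Examples and questions}\label{sect: last}

\subsection{Sharpness}
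The constant $1$ in Theorem~\ref{MainFlat}(2) is optimal over every base.

\begin{example}
Let $A$ be an F-pure local ring, and let $R$ be the localization of $A[x,y]/(xy)$ at $(\m_A,x,y)$. The ring $R$ is F-pure and flat over $A$, and its closed fiber is a node, which has defect $1$. Hence $\dfpt(R)\leq\dfpt(A)+1$ by \cite[Theorem~5.15]{DNS}. Since $\ecodim(R)=\ecodim(A)+1$, Corollary~\ref{cor: flat} shows that equality holds.
\end{example}

\subsection{Failure of the upper bound}
The second inequality in \eqref{eq: expected} can fail by an arbitrarily large amount, even for a regular base and a two-dimensional fiber.

\begin{example}\label{ex: upper}
Let $\kk$ be an F-finite field, and let $(x_{ij})$ be a $2\times m$ matrix of variables with $m\geq3$. Let $R$ be the local ring at the origin of $\kk[x_{ij}]/I_2(x_{ij})$. It is a localization of a direct summand of a polynomial ring, so it is strongly F-regular, and it has dimension $m+1$. Let $A=\kk[t_1,\ldots,t_{m-1}]_{(t_1,\ldots,t_{m-1})}$, and define $A\to R$ by $t_j\mapsto x_{2,j}-x_{1,j+1}$. The closed fiber $V$ is the local ring at the origin of the $m$-th Veronese subring of $\kk[u,w]$. It is strongly F-regular of dimension $2$. Since $R$ is Cohen--Macaulay, the map $A\to R$ is flat.

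The two rows of the matrix generate height one primes $\p_1$ and $\p_2$ of $R$, with $\p_1+\p_2=\m_R$. As $R_{\p_i}$ is a discrete valuation ring, every $\phi\in\Hom_R(F^e_*(R),R)$ sends $F^e_*(\p_i^q)$ into $\p_iR_{\p_i}\cap R=\p_i$. Hence
\[
\m_R^{2q-1}\subseteq\p_1^q+\p_2^q\subseteq I_e(R),
\]
and $\fpt(R)\leq2$. On the other hand, the Veronese ring is a direct summand of $\kk[u,w]$. So a monomial $u^iw^j\in V$ with $i,j<q$ is not in $I_e(V)$. Thus $b_V(q)\geq\lfloor2(q-1)/m\rfloor$, and $\fpt(V)\geq2/m$. Both bounds are in fact equalities, see \cite{STV} and \cite[Example~2.4]{TW}. We conclude that
\[
\dfpt(R)\geq m-1\geq2>2-\frac2m\geq\dfpt(A)+\dfpt(R/\m_AR).
\]

The surjection $R\to V$ has finite projective dimension, and $\dfpt(R)>\dfpt(V)$. Therefore the Gorenstein hypothesis in Theorem~\ref{MainFFD} cannot be weakened to the Cohen--Macaulay property.
\end{example}

\subsection{Failure of semi-continuity in families}

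\begin{example}\label{ex: family}
With $\kk$ and $m$ as above, let $\mathcal R$ be the quotient of the polynomial ring $\kk[t][x_0,\ldots,x_m,z_1,\ldots,z_{m-1}]$ by the $2\times2$ minors of
\[
\begin{pmatrix}
x_0&x_1&\cdots&x_{m-2}&x_{m-1}\\
x_1+tz_1&x_2+tz_2&\cdots&x_{m-1}+tz_{m-1}&x_m
\end{pmatrix}.
\]
In every fiber over $\Spec(\kk[t])$ this ideal has the generic height $m-1$. Hence the Eagon--Northcott complex is exact on every fiber, and $\mathcal R$ is flat over $\kk[t]$.

Where $t\neq0$ the matrix is generic, so the fiber has defect at least $m-1\geq2$ at the origin. The fiber over $t=0$ is a polynomial ring over the Veronese ring of Example~\ref{ex: upper}. Its defect at the origin is $\dfpt(V)<2$ by \cite[Corollary~4.27]{DNS}. All fibers are graded domains, so these numbers are also their global defects \cite[Proposition~4.15]{DNS}. Thus the locus where the fiber has defect less than $2$ is the closed point $t=0$, which is not open. So neither of the two functions considered in \cite[Subsection~6.2]{DNS} is upper semi-continuous.
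\end{example}

\subsection{Further questions}
In prime characteristic our results cover all F-pure rings, but in characteristic zero we reach only log terminal singularities. The reason is that log canonical singularities are not known to have F-pure reductions.

\begin{question}
Does Theorem~\ref{thm: char 0} hold when $X$ and $Y$ are only assumed to be log canonical?
\end{question}

The ring $R$ of Example~\ref{ex: upper} is not $\QQ$-Gorenstein. For quotients of a normal ring by one element, Takagi and Watanabe were able to work under a $\QQ$-Gorenstein hypothesis \cite[Proposition~4.3]{TW}. This suggests the following.

\begin{question}
Does Theorem~\ref{MainFFD} hold when $A$ is normal and $\QQ$-Gorenstein?
\end{question}

\end{document}
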